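\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}\newtheorem{de}{Definition}[section]
\theoremstyle{remark}\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A short proof of the generic non-resonance\\
of the Dirichlet--Stokes spectrum in $\R^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
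\maketitle

\noindent{\bf Abstract.}
Chitour, Kateb and Long proved that the Dirichlet--Stokes operator of a generic
bounded domain of $\R^3$ has a simple and non-resonant spectrum, which settled a
conjecture of Foias and Saut. We give a short proof of both statements, valid for
boundaries of class $C^\ell$ for every $\ell\geq1$. If a linear relation between
eigenvalues holds on an open set of domains, analytic continuation shows that it
survives the insertion of a small obstacle anywhere in the fluid. To first order,
the obstacle shifts each eigenvalue by its Stokes resistance. This turns the
relation into a pointwise identity between eigenfunctions, from which both theorems
follow at once. No shape derivative, Dirichlet-to-Neumann operator or unique
continuation theorem is used.

\tableofcontents

\section{Introduction and main results}

Let $\Omega$ be a nonempty bounded open subset of $\R^3$ with $C^\ell$ boundary,
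$\ell\geq1$. We study the eigenvalues
$0<\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$, repeated according to
multiplicity, of the Stokes system
\[
(SD_\Omega)\qquad
\left\{\begin{array}{rcll}
-\Delta\phi+\nabla p&=&\lambda\phi&\text{in }\Omega,\\
\dv\phi&=&0&\text{in }\Omega,\\
\phi&=&0&\text{on }\partial\Omega.
\end{array}\right.
\]

Genericity has the same meaning here as in \cite{CKL}. The sets $\Omega$ as above
form a space $\D^3_\ell$, in which a basic neighborhood of $\Omega$ consists of the
domains $(\id+u)(\Omega)$ with $u$ small in $W^{\ell+1,\infty}(\Omega,\R^3)$. The
images of a given domain $\Omega_0$ under diffeomorphisms of this regularity form an
open subset $\D^3_\ell(\Omega_0)$. A property is \emph{generic} if it holds on a
residual subset of each $\D^3_\ell(\Omega_0)$. This is the case if the domains on
which it fails are covered by countably many closed subsets of $\D^3_\ell$ with
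empty interior.

The following condition comes from the work of Foias and Saut \cite{FS} on the
normal form of the Navier--Stokes equations.

\begin{de}
The spectrum of $(SD_\Omega)$ is \emph{non-resonant} if there are no $k\geq1$ and
nonnegative integers $m_1,\dots,m_k$ such that
\begin{equation}\label{eq:res}
\lambda_{k+1}(\Omega)=\sum_{j=1}^k m_j\lambda_j(\Omega).
\end{equation}
\end{de}

\begin{theo}\label{th:res}
For every $\ell\geq1$, non-resonance of the spectrum of $(SD_\Omega)$ is a generic
property of $\Omega\in\D^3_\ell$.
\end{theo}

The resonances $\lambda_{k+1}=\lambda_k$ need their own argument, and we treat them
first.

\begin{theo}\label{th:simple}
For every $\ell\geq1$, simplicity of all the eigenvalues of $(SD_\Omega)$ is a
generic property of $\Omega\in\D^3_\ell$.
\end{theo}

\begin{rem}
These theorems are due to Chitour, Kateb and Long \cite{CKL}, who state them with
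$\ell=5$ and $\ell=4$ respectively. The first was conjectured in \cite{FS}. The
second answers a question of Ortega and Zuazua \cite{OZ}, who had proved its planar
counterpart. Our contribution is the proof; the lower regularity is a by-product.
\end{rem}

We now describe the argument. Like other proofs in the tradition of Albert
\cite{Alb}, it starts from a relation $\sum c_j\lambda_j=0$ assumed to hold on an
open set of domains. In \cite{CKL} this relation is differentiated up to three times
with respect to the boundary, and a contradiction is extracted from expansions of
hypersingular boundary integrals. We test the relation in the interior instead.

Push a thin finger of the complement into $\Omega$ until it reaches a given point
$x$, and inflate its tip into a small ellipsoid $x+\eps K$. This deformation is large
in $\D^3_\ell$, but it hardly moves the eigenvalues, because a segment has zero
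capacity in $\R^3$. Distinct eigenvalues in the relation therefore do not cross, and
the relation continues analytically along the whole deformation. When the finger
shrinks to a segment, we obtain the relation on $\Omega\setminus(x+\eps K)$. Its term
of order $\eps$ involves the resistance of $K$ to the velocities $\phi_j(x)$ of the
normalized eigenfunctions. By rotating $K$ we get
\begin{equation}\label{eq:key}
\sum_j c_j\,\phi_j(x)\phi_j(x)^T=0\qquad\text{for all }x\in\Omega .
\end{equation}
This identity excludes a multiple eigenvalue. The integral of its trace is
$\sum c_j=0$, which excludes every other resonance.

Both halves of the argument have precedents for the Laplacian. Analytic continuation
along large deformations was used to prove generic spectral properties by Hillairet
and Judge \cite{HJ}, and by Privat and Sigalotti \cite{PS}, whose proof of generic
non-resonance is the closest to ours in spirit. They deform the domain towards a box,
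whose spectrum is explicit, and avoid crossings by a theorem of Teytel \cite{Tey}.
The finger makes both the model domain and that theorem unnecessary. The effect of
thin or small obstacles on Dirichlet eigenvalues is also classical
\cite{RT,Oza,Flu,Cou}; see \cite{ALM} for the splitting of multiple eigenvalues by a
hole. Our first-order formula adapts the capacity argument of Courtois \cite{Cou} and
of Abatangelo, Felli, Hillairet and L\'ena \cite{AFHL} to divergence-free fields. The
resistance of an ellipsoid was found by Oberbeck \cite{Obe}. We prove what we need of
all this, and otherwise rely only on textbook results.

Section \ref{sec:prelim} collects the preliminaries. Section \ref{sec:simple} derives
\eqref{eq:key} and Theorem \ref{th:simple} from two propositions, which are proved in
Section \ref{sec:props}. Theorem \ref{th:res} follows in Section \ref{sec:res}. The
appendix contains the computation for the ellipsoid.

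\section{Definitions and preliminary results}\label{sec:prelim}

\subsection{Spectrum of the Stokes operator on an open set}

For an open set $D\subset\R^3$, let $\V(D)$ be the space of smooth divergence-free
vector fields with compact support in $D$. Fields are extended by zero, and we write
\[
\langle v,w\rangle=\sum_{i=1}^3\int_{\R^3}\partial_iv\cdot\partial_iw,
\qquad \|v\|^2=\langle v,v\rangle .
\]
Distances and orthogonal projections refer to this scalar product. An eigenfunction
is \emph{normalized} if its $L^2$ norm is $1$.

Let $D$ be bounded and nonempty, and let $V(D)$ be the closure of $\V(D)$ in
$H^1_0(D)^3$. The formula $\langle T_Dv,w\rangle=\int v\cdot w$ defines a compact,
positive, self-adjoint operator $T_D$ on $V(D)$. We denote its eigenvalues, in
nonincreasing order, by $1/\lambda_j(D)$. If $D$ is Lipschitz, then
\cite[Chapter I, Theorem 1.6]{Tem}
\begin{equation}\label{eq:temam}
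V(D)=\{v\in H^1_0(D)^3:\ \dv v=0\},
\end{equation}
and $T_D\phi=\phi/\lambda$ is the weak form of $(SD_D)$. Eigenfunctions are smooth
in $D$, by interior regularity.

Since $\V(D)$ is dense in $V(D)$, the min-max principle reads
\[
\lambda_j(D)=\inf_{\substack{E\subset\V(D)\\ \dim E=j}}\
\max_{v\in E\setminus\{0\}}\frac{\|v\|^2}{\|v\|_{L^2}^2}.
\]
It has two immediate consequences.
\begin{itemize}
\item[(M1)] If $D'\subset D$, then $\lambda_j(D')\geq\lambda_j(D)$.
\item[(M2)] If open sets $D_\delta$ increase to $D$ as $\delta\downarrow0$, then
$\lambda_j(D_\delta)\to\lambda_j(D)$.
\end{itemize}

\begin{lemma}\label{le:segment}
If $S$ is a closed segment or a point, then $V(D\setminus S)=V(D)$. In particular
$\lambda_j(D\setminus S)=\lambda_j(D)$ for all $j$.
\end{lemma}

\begin{proof}
Write $y=(y',y_3)$ and assume that $S$ lies on the axis $y'=0$. A field $v\in\V(D)$
is the curl of
\[
A(y)=\Big(0,\ \int_0^{y_1}v_3(s,y_2,y_3)\,ds,\
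\int_0^{y_2}v_1(0,s,y_3)\,ds-\int_0^{y_1}v_2(s,y_2,y_3)\,ds\Big),
\]
and $|A(y)|\leq C|y'|$. Let $\eta$ be a smooth function supported in the unit disc
and equal to $1$ near $0$, and put $r_\delta=\curl(\eta(y'/\delta)A)$. Then
$r_\delta=v$ near the axis, $|r_\delta|\leq C$ and $|\nabla r_\delta|\leq C/\delta$.
The support of $r_\delta$ lies within distance $\delta$ of the axis and within
distance $2\delta$ of the support of $v$, so it has volume $O(\delta^2)$. Hence
$r_\delta$ is bounded in $H^1$ and tends to $0$ in $L^2$. For small $\delta$ the
fields $v-r_\delta$ belong to $\V(D\setminus S)$, and they converge weakly to $v$.
A closed subspace is weakly closed, so $v\in V(D\setminus S)$.
\end{proof}

\subsection{Regularity of the eigenvalues with respect to the domain}

Let $\HH$ be the open subset of $\id+W^{2,\infty}(\R^3,\R^3)$ defined by
$\inf\det\nabla h>0$. Its elements are proper local $C^1$ diffeomorphisms of $\R^3$,
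hence diffeomorphisms. We set $\lambda_0=0$.

\begin{lemma}\label{le:analytic}
Let $\Omega\in\D^3_\ell$.
\begin{itemize}
\item[(i)] Each function $h\mapsto\lambda_j(h(\Omega))$ is continuous on $\HH$.
\item[(ii)] Let $h_t\in\HH$ depend polynomially on $t\in[0,1]$, and let $p\leq q$.
Assume that $\lambda_{p-1}<\lambda_p$ and $\lambda_q<\lambda_{q+1}$ on every
$h_t(\Omega)$. Then there are real-analytic functions $\mu_p,\dots,\mu_q$ on $[0,1]$
whose values at each $t$ are $\lambda_p(h_t(\Omega)),\dots,\lambda_q(h_t(\Omega))$,
up to order.
\end{itemize}
\end{lemma}

\begin{proof}
The Piola transform
$\mathcal P_hv=\big((\det\nabla h)^{-1}\nabla h\;v\big)\circ h^{-1}$ is an isomorphism
from $H^1_0(\Omega)^3$ onto $H^1_0(h(\Omega))^3$, and
$\dv\mathcal P_hv=\big((\det\nabla h)^{-1}\dv v\big)\circ h^{-1}$. By
\eqref{eq:temam}, it maps $V(\Omega)$ onto $V(h(\Omega))$. Define self-adjoint
operators on $V(\Omega)$ by
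\[
\langle\mathcal A_hv,v\rangle=\|\mathcal P_hv\|^2,\qquad
\langle\mathcal B_hv,v\rangle=\|\mathcal P_hv\|_{L^2}^2 .
\]
The first is positive and invertible, and the second is compact. Written as integrals
over $\Omega$, both forms have coefficients that are polynomials in $\nabla h$,
$\nabla^2h$ and $(\det\nabla h)^{-1}$. Thus the compact self-adjoint operator
$\mathcal A_h^{-1/2}\mathcal B_h\mathcal A_h^{-1/2}$ is an analytic function of $h$
in operator norm. Its eigenvalues are the numbers $1/\lambda_j(h(\Omega))$, which
gives (i). Statement (ii) is Rellich's theorem: in an analytic one-parameter family
of self-adjoint operators, a finite group of eigenvalues that stays separated from
the rest of the spectrum can be labeled analytically
\cite[Theorem II.6.1 and Section VII.3.1]{Ka}.
\end{proof}

There is a bounded extension operator from $W^{2,\infty}(\Omega)$ to
$W^{2,\infty}(\R^3)$ \cite[Chapter VI, Theorem 5]{St}. So (i) shows that each
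$\lambda_j$ is continuous on $\D^3_\ell$.

\subsection{Persistent relations}

For $c=(c_1,\dots,c_n)\in\R^n$, consider the closed set
\[
Z_c=\Big\{D\in\D^3_\ell:\ \sum_{j=1}^nc_j\lambda_j(D)=0\Big\}.
\]
Let $J_j(\Omega)=\{i:\lambda_i(\Omega)=\lambda_j(\Omega)\}$. This is a finite
interval of integers.

\begin{de}
The vector $c$ is \emph{persistent at} $\Omega\in\D^3_\ell$ if every $D$ in some
neighborhood of $\Omega$ satisfies
\begin{equation}\label{eq:R}
\sum_{j=1}^nc_j\lambda_j(D)=0,\qquad\text{and}\qquad
\lambda_i(D)=\lambda_j(D)\quad\text{for all }j\leq n,\ i\in J_j(\Omega).
\end{equation}
\end{de}

\begin{lemma}\label{le:persist}
If $Z_c$ has nonempty interior, then $c$ is persistent at some $\Omega$.
\end{lemma}

\begin{proof}
We use the familiar device of minimal multiplicity (cf.\ \cite{Hen,CKL}). Choose
$\Omega$ that minimizes $\sum_{j\leq n}\#J_j(\Omega)$ over the interior of $Z_c$. For
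$D$ near $\Omega$, the spectral gaps on both sides of $J_j(\Omega)$ remain open, so
$J_j(D)\subset J_j(\Omega)$ for $j\leq n$. Minimality forces equality.
\end{proof}

\subsection{Oberbeck's result}

By an \emph{ellipsoid} we mean a closed solid ellipsoid centered at the origin. The
\emph{resistance} of an ellipsoid $K$ to a velocity $a\in\R^3$ is
\begin{equation}\label{eq:drag}
R_K(a)=\inf\big\{\|w\|^2:\ w\in\V(\R^3),\ w=a\text{ in a neighborhood of }K\big\}.
\end{equation}
We only need to know that a flat ellipsoid resists broadside motion more than
edgewise motion. This classical fact \cite{Obe} is proved in Appendix \ref{app}.

\begin{lemma}\label{le:drag}
There are $\alpha,\beta>0$ such that, for every unit vector $e$, some ellipsoid $K$
satisfies $R_K(a)=\alpha|a|^2+\beta(a\cdot e)^2$ for all $a\in\R^3$.
\end{lemma}

\section{Proof of Theorem \ref{th:simple}}\label{sec:simple}

\subsection{An identity between eigenfunctions}

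Given $\Omega\in\D^3_\ell$, a point $x\in\Omega$ and an ellipsoid $K$, set
\[
\Omega_\eps=\Omega\setminus(x+\eps K).
\]
These sets increase to $\Omega\setminus\{x\}$ as $\eps\downarrow0$. By (M2) and Lemma
\ref{le:segment},
\begin{equation}\label{eq:conv}
\lambda_j(\Omega_\eps)\to\lambda_j(\Omega)\qquad\text{for every }j.
\end{equation}
The next two propositions are proved in Section \ref{sec:props}.

\begin{prop}\label{pr:hole}
If $c$ is persistent at $\Omega$, then \eqref{eq:R} holds with $D=\Omega_\eps$ for
all small $\eps>0$.
\end{prop}

\begin{prop}\label{pr:shift}
Fix $j$, and assume that $\lambda_i(\Omega_\eps)=\lambda_j(\Omega_\eps)$ for all
$i\in J_j(\Omega)$ and all small $\eps>0$. Then, for every normalized eigenfunction
$\phi$ associated with $\lambda_j(\Omega)$,
\[
\lambda_j(\Omega_\eps)=\lambda_j(\Omega)+\eps R_K(\phi(x))+o(\eps).
\]
\end{prop}

\begin{coro}\label{co:key}
Let $c\in\R^n$ be persistent at $\Omega$. Then \eqref{eq:key} holds for every choice
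of normalized eigenfunctions $\phi_1,\dots,\phi_n$ associated with
$\lambda_1(\Omega),\dots,\lambda_n(\Omega)$, whether or not they are orthogonal.
\end{coro}

\begin{proof}
Fix $x\in\Omega$, and let $\Sigma$ be the symmetric matrix on the left of
\eqref{eq:key}. By Proposition \ref{pr:hole}, we have
$\sum c_j\lambda_j(\Omega_\eps)=0$ for small $\eps$, and Proposition \ref{pr:shift}
applies to each $j\leq n$. Hence $\sum c_jR_K(\phi_j(x))=0$ for every ellipsoid $K$.
Lemma \ref{le:drag} then gives
\[
\alpha\tr\Sigma+\beta\,e\cdot\Sigma e=0\qquad\text{for every unit vector }e.
\]
Summing over an orthonormal basis, we find $\tr\Sigma=0$. So $e\cdot\Sigma e=0$ for
all $e$, and $\Sigma=0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{th:simple}}\label{sec:end}

It suffices to show that each closed set
$\{D\in\D^3_\ell:\lambda_{k+1}(D)=\lambda_k(D)\}$ has empty interior. Suppose that
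one of them does not. By Lemma \ref{le:persist}, the vector
$c=(0,\dots,0,-1,1)\in\R^{k+1}$ is persistent at some $\Omega$. By Corollary
\ref{co:key}, the matrix $\phi(x)\phi(x)^T$ is the same for all normalized
eigenfunctions $\phi$ associated with $\lambda_k(\Omega)=\lambda_{k+1}(\Omega)$. In
other words, their values at any given point agree up to sign.

Take two such eigenfunctions $\phi,\psi$ that are orthogonal in $L^2$, and let
$x\in\Omega$. Since $\psi(x)=\pm\phi(x)$, one of the normalized eigenfunctions
$(\phi\pm\psi)/\sqrt2$ vanishes at $x$. Therefore $\phi(x)=0$. As $x$ is arbitrary,
$\phi=0$, which is absurd.\qed

\section{Proofs of Propositions \ref{pr:hole} and \ref{pr:shift}}\label{sec:props}

Throughout this section, the origin is placed at $x$.

\subsection{Proof of Proposition \ref{pr:hole}}

\paragraph{Step 1: a thin set that contains the deformation.}
The spectral gaps that must stay open are indexed by the finite set
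\[
G=\{j:\ 1\leq j\leq\max J_n(\Omega),\ \lambda_j(\Omega)<\lambda_{j+1}(\Omega)\}.
\]
By \eqref{eq:conv}, every small $\eps$ satisfies $\eps K\subset\Omega$ and
$\lambda_j(\Omega_\eps)<\lambda_{j+1}(\Omega)$ for $j\in G$. Fix such an $\eps$.

Let $z$ be a point of $\partial\Omega$ nearest to $0$. The outer unit normal $\nu$
satisfies $\nu(z)=z/|z|$, and the compact set $\eps K\cup[0,z]$ meets
$\partial\Omega$ only at $z$. Let $U_\delta$ be the open $\delta$-neighborhood of this
set, and let $D_\delta=\Omega\setminus\overline{U_\delta}$. By (M2) and Lemma
\ref{le:segment}, for every $j$,
\begin{equation}\label{eq:needle}
\lambda_j(D_\delta)\to\lambda_j(\Omega_\eps\setminus[0,z])=\lambda_j(\Omega_\eps)
\qquad\text{as }\delta\downarrow0 .
\end{equation}
Consequently, every small $\delta$ satisfies
\begin{equation}\label{eq:delta}
\lambda_j(D_\delta)<\lambda_{j+1}(\Omega)\ \text{ for }j\in G,
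\qquad z\cdot\nu>0\ \text{ on }\partial\Omega\cap U_\delta .
\end{equation}
Fix such a $\delta$.

\paragraph{Step 2: the deformation.}
Choose $s>1$ with $[0,sz]\subset U_\delta$ and $sz\notin\overline\Omega$. Let
$\chi\in C_c^\infty(U_\delta)$ be nonnegative and equal to $1$ on $[0,sz]$, and let
$f_t$ be the flow of the vector field $y\mapsto-\chi(y)\,sz$. By \eqref{eq:delta}, at
each point of $\partial\Omega$ this field either vanishes or points strictly inward.
So $f_t(\Omega)\subset\Omega$ for $t\geq0$. Moreover $f_1(sz)=0$, so that
$0\notin\overline{f_1(\Omega)}$. Hence $f_1(\Omega)$ is disjoint from $\rho\eps K$
for some $\rho\in(0,1)$.

Next let $\tilde\chi\in C_c^\infty(U_\delta\cap\Omega)$ equal $1$ on $\eps K$, and let
$g_t$ be the flow of $y\mapsto\log(1/\rho)\,\tilde\chi(y)\,y$. Then
$g_t(\Omega)=\Omega$ and $g_1(\rho\eps K)=\eps K$.

The maps $h_t=g_t\circ f_t$, $0\leq t\leq1$, form a continuous path in $\HH$ starting
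at $\id$. They are smooth and equal to the identity outside $U_\delta$. Thus
\begin{equation}\label{eq:sandwich}
D_\delta\subset h_t(\Omega)\subset\Omega\quad\text{for }0\leq t\leq1,
\qquad h_1(\Omega)\subset\Omega_\eps .
\end{equation}
By (M1) and \eqref{eq:delta}, none of the gaps indexed by $G$ closes along this path:
\begin{equation}\label{eq:gaps}
\lambda_j(h_t(\Omega))\leq\lambda_j(D_\delta)<\lambda_{j+1}(\Omega)
\leq\lambda_{j+1}(h_t(\Omega)),\qquad j\in G.
\end{equation}

\paragraph{Step 3: analytic continuation.}
Consider the Bernstein polynomials
\[
\tilde h_t=\sum_{i=0}^N\binom Ni t^i(1-t)^{N-i}\,h_{i/N}.
\]
They satisfy $\tilde h_0=\id$ and $\tilde h_1=h_1$, and $\tilde h_t-h_t\to0$ in
$W^{2,\infty}$, uniformly in $t$, as $N\to\infty$. By Lemma \ref{le:analytic}(i), the
set of $h\in\HH$ such that $\lambda_j(h(\Omega))<\lambda_{j+1}(h(\Omega))$ for all
$j\in G$ is open. By \eqref{eq:gaps} it contains the compact path $(h_t)$. Fix $N$ so
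large that it also contains the path $(\tilde h_t)$.

The map $\tilde h_t-\id$ is a polynomial in $t$ with coefficients in $C_c^\infty$,
and it vanishes at $t=0$. So $\tilde h_t(\Omega)\to\Omega$ in $\D^3_\ell$ as $t\to0$,
and $\tilde h_t(\Omega)$ satisfies \eqref{eq:R} for small $t$.

For $j\leq n$, apply Lemma \ref{le:analytic}(ii) to $\tilde h_t$ with
$\{p,\dots,q\}=J_j(\Omega)$. The functions $\mu_p,\dots,\mu_q$ coincide for small
$t$, hence on $[0,1]$. The eigenvalues $\lambda_i(\tilde h_t(\Omega))$,
$i\in J_j(\Omega)$, are therefore all equal to a single analytic function of $t$. It
follows that $\sum c_j\lambda_j(\tilde h_t(\Omega))$ is analytic on $[0,1]$. It
vanishes for small $t$, hence identically. Taking $t=1$, we conclude that
$h_1(\Omega)$ satisfies \eqref{eq:R}.

Finally, \eqref{eq:sandwich} and (M1) give
$\lambda_j(\Omega_\eps)\leq\lambda_j(h_1(\Omega))\leq\lambda_j(D_\delta)$ for all
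$j$. By \eqref{eq:needle}, the eigenvalues of $h_1(\Omega)$ tend to those of
$\Omega_\eps$ as $\delta\downarrow0$. The equalities \eqref{eq:R} pass to the
limit.\qed

\subsection{Proof of Proposition \ref{pr:shift}}

Write $\lambda=\lambda_j(\Omega)$, $\lambda_\eps=\lambda_j(\Omega_\eps)$,
$T=T_\Omega$ and $T_\eps=T_{\Omega_\eps}$. Let $P_\eps$ be the orthogonal projection
of $V(\Omega)$ onto $V(\Omega_\eps)$, so that $T_\eps=P_\eps T$ on $V(\Omega_\eps)$.
Decompose
\[
\phi=v+w,\qquad v=P_\eps\phi,\qquad \|w\|=\dist(\phi,V(\Omega_\eps)).
\]
The proposition follows from the two steps below.

\paragraph{Step 1: $\lambda_\eps-\lambda=(1+o(1))\|w\|^2$.}
This is the Stokes version of \cite[Theorem 1.4]{AFHL}. The spaces $V(\Omega_\eps)$
increase as $\eps\downarrow0$, and their union is dense in $V(\Omega)$ by Lemma
\ref{le:segment}. So $P_\eps\to I$ strongly. As $T$ is compact, $(I-P_\eps)T$ and its
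adjoint $T(I-P_\eps)$ tend to $0$ in operator norm. Therefore
\[
\|v\|_{L^2}\to1,\qquad\|Tw\|=o(\|w\|).
\]
Since $\phi$ lies in the kernel of the self-adjoint operator $I-\lambda T$,
\begin{equation}\label{eq:one}
\|v\|^2-\lambda\|v\|_{L^2}^2=\langle(I-\lambda T)v,v\rangle
=\langle(I-\lambda T)w,w\rangle=(1+o(1))\|w\|^2 .
\end{equation}
For the same reason, $(T_\eps-\lambda^{-1})v=-P_\eps Tw$. By the hypothesis and
\eqref{eq:conv}, the eigenvalues of $T_\eps$ other than $\lambda_\eps^{-1}$ stay at
distance at least some $\gamma>0$ from $\lambda^{-1}$. The component $v^\perp$ of $v$
orthogonal to $\ker(I-\lambda_\eps T_\eps)$ thus satisfies
$\gamma\|v^\perp\|\leq\|Tw\|$, and
\begin{equation}\label{eq:two}
\|v\|^2-\lambda_\eps\|v\|_{L^2}^2
=\langle(I-\lambda_\eps T_\eps)v^\perp,v^\perp\rangle=o(\|w\|^2).
\end{equation}
Subtracting \eqref{eq:two} from \eqref{eq:one} proves the claim.

\paragraph{Step 2: $\eps^{-1}\|w\|^2\to R_K(\phi(0))$.}
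Put $\phi_\eps(y)=\phi(\eps y)$. By scaling,
\[
\eps^{-1}\|w\|^2=\dist\big(\phi_\eps,\V(\eps^{-1}\Omega\setminus K)\big)^2 .
\]
Let $B\supset K$ be a closed ball, and let $\zeta\in C_c^\infty(\R^3)$ equal $1$ near
$B$. For small $\eps\geq0$, define $\Phi_\eps\in\V(\R^3)$ by
\[
\Phi_\eps(y)=\curl\Big(\zeta(y)\int_0^1s\,\phi(\eps sy)\times y\,ds\Big).
\]
Because $\dv\phi=0$, the curl of the integrand is $\partial_s(s^2\phi(\eps sy))$. So
$\Phi_\eps=\phi_\eps$ near $B$, and in particular $\Phi_0=\phi(0)$ near $K$. For small
$\eps>0$, \eqref{eq:temam} shows that
$\phi_\eps-\Phi_\eps\in V(\eps^{-1}\Omega\setminus K)$, so we may replace $\phi_\eps$
by $\Phi_\eps$ in the distance above.

Now $\|\Phi_\eps-\Phi_0\|\to0$, since $\phi$ is smooth near $0$. Also, each element of
$\V(\R^3\setminus K)$ belongs to the subspace $\V(\eps^{-1}\Omega\setminus K)$ for all
small $\eps$. Hence
\[
\eps^{-1}\|w\|^2\longrightarrow\dist\big(\Phi_0,\V(\R^3\setminus K)\big)^2 .
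\]
The limit is $R_K(\phi(0))$, because $\Phi_0+\V(\R^3\setminus K)$ is exactly the set
of fields admissible in \eqref{eq:drag} for $a=\phi(0)$.\qed

\section{Proof of Theorem \ref{th:res}}\label{sec:res}

A domain satisfies \eqref{eq:res} if and only if it belongs to $Z_c$, where
$c=(-m_1,\dots,-m_k,1)$. There are countably many such closed sets, so it suffices to
show that each has empty interior.

Suppose that $Z_c$ has nonempty interior. By Lemma \ref{le:persist} and Corollary
\ref{co:key}, identity \eqref{eq:key} holds on some domain $\Omega$. Its trace is
\[
|\phi_{k+1}(x)|^2=\sum_{j=1}^km_j|\phi_j(x)|^2,\qquad x\in\Omega,
\]
and integration over $\Omega$ gives $\sum m_j=1$. The relation \eqref{eq:res}
therefore reads $\lambda_{k+1}=\lambda_j$ for some $j\leq k$. So $Z_c$ is contained
in $\{D:\lambda_{k+1}(D)=\lambda_k(D)\}$, which has empty interior by Section
\ref{sec:end}. This contradiction proves the theorem.\qed

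\begin{rem}
The same integration shows that $Z_c$ is nowhere dense for every real vector $c$ with
$\sum c_j\neq0$.
\end{rem}

\appendix
\section{Proof of Lemma \ref{le:drag}}\label{app}

By rotation, we may take $e=(0,0,1)$. Let $L=\diag(1,1,\tau)$ with $\tau>0$, and let
$K$ be the image of the closed unit ball under $L$. Let $\sigma$ be the uniform
probability measure on the unit sphere $S^2$, and let $\sigma_L$ be its image under
$L$, a measure on $\partial K$. The fundamental tensor of the Stokes system is
\[
\Gamma(y)=\frac1{8\pi}\Big(\frac I{|y|}+\frac{yy^T}{|y|^3}\Big),
\qquad\text{and}\qquad
\Gamma(y)b=\curl\frac{b\times y}{8\pi|y|}\quad\text{for }b\in\R^3 .
\]

\paragraph{The potential $\Gamma*\sigma_L$ is constant inside $K$.}
This is Newton's argument for a spherical shell. With $F=\Gamma\circ L$, we have
$(\Gamma*\sigma_L)(L\xi)=\int F(\xi-\omega)\,d\sigma(\omega)$. For $|\xi|<1$,
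parametrize the sphere by $\omega=\xi+r\theta$, where $\theta\in S^2$ and
$r=r(\theta)>0$. Then $4\pi\,d\sigma=r^2d\theta/(\omega\cdot\theta)$ and
$(\omega\cdot\theta)^2=1-|\xi|^2+(\xi\cdot\theta)^2$. Since $\nabla F$ is odd and
homogeneous of degree $-2$,
\[
\int\nabla F(\xi-\omega)\,d\sigma(\omega)
=-\frac1{4\pi}\int_{S^2}
\frac{\nabla F(\theta)\,d\theta}{\sqrt{1-|\xi|^2+(\xi\cdot\theta)^2}}=0 .
\]
So in the interior of $K$, $\Gamma*\sigma_L$ equals the positive definite matrix
$M=\int\Gamma(L\omega)\,d\sigma(\omega)$.

\paragraph{The resistance is $R_K(a)=a\cdot M^{-1}a$.}
Let $b=M^{-1}a$ and $W=(\Gamma*\sigma_L)b$. Then $W=a$ in the interior of $K$,
$\dv W=0$, and $-\Delta W+\nabla q=b\,\sigma_L$ for some pressure $q$. The measure
$\sigma_L$ has compact support and belongs to $H^{-1}(\R^3)$ by the trace theorem, so
$\nabla W\in L^2$. Every field $w$ admissible in \eqref{eq:drag} satisfies
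\begin{equation}\label{eq:dual}
\langle W,w\rangle=\int b\cdot w\,d\sigma_L=a\cdot b .
\end{equation}
Moreover, $W$ is a limit of admissible fields for the norm $\|\cdot\|$. Indeed,
$W=\curl A$ with $A=\sigma_L*\frac{b\times y}{8\pi|y|}$, and $\nabla^iA=O(|y|^{-i})$
at infinity. Cutting off $A$ between the radii $r$ and $2r$ gives a compactly
supported divergence-free field at distance $O(r^{-1/2})$ from $W$. A slight dilation
makes this field equal to $a$ near $K$, and a mollification makes it smooth.

Passing to the limit in \eqref{eq:dual} gives $\|W\|^2=a\cdot b$. Then
\eqref{eq:dual} yields $\|w\|^2=a\cdot b+\|w-W\|^2$ for every admissible $w$, and so
$R_K(a)=a\cdot b$.

\paragraph{Choice of $\tau$.}
By symmetry, $M=\diag(M_1,M_1,M_3)$. Write $\omega=(\omega',\omega_3)$. As
$\tau\to0$,
\[
8\pi(M_1-M_3)=\int\frac{\omega_1^2-\tau^2\omega_3^2}{|L\omega|^3}\,d\sigma
\longrightarrow\int\frac{\omega_1^2}{|\omega'|^3}\,d\sigma>0,
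\]
since the integrand is dominated by the integrable function $1/|\omega'|$. Fix $\tau$
such that $M_1>M_3$. The lemma holds with $\alpha=1/M_1$ and
$\beta=1/M_3-1/M_1$.\qed

\end{document}
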